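\documentclass[12pt]{amsart}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\NC}{{\mathcal N}_{\C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Integer power series with integrable argument]
{Integer power series with integrable argument,
and limits of Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In~\cite{cantor}, extending work of Salem~\cite{salem45},
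Cantor proved that a power series with integer coefficients is rational
if it has bounded characteristic in the unit disc.
For a function $\varphi$ without zeros or poles,
the hypothesis says that the real part of $\log\varphi$
has bounded $L^1$ means on the circles $|z|=r<1$.

Here we obtain the same conclusion
when the bound is imposed on the imaginary part instead.
More generally, the real measure in Nevanlinna's representation of $\varphi$
may be replaced by any complex measure.
The characteristic may then be unbounded,
and irrational integer series exist
whose characteristic grows as slowly as one likes,
so no criterion based on growth alone can give this.
Nor do we assume any analytic continuation beyond the disc,
as the P\'olya--Carlson theorem does.

Our application is to Boyd's conjecture
that the Pisot and Salem numbers together form a closed set.
We do not settle that conjecture.
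We prove that a limit $\theta>1$ of Salem numbers is Pisot or Salem
provided that their conjugates can be moved,
through a bounded total distance,
onto the roots of products of cyclotomic polynomials.
This is a weaker requirement than interlacing.

The exact statements are in Section~\ref{statement}.
The two sections before it recall Cantor's theorem and Boyd's conjecture.

\section{Functions of bounded characteristic}
\label{background}

Let $\DD$ be the open unit disc, $\TT$ the unit circle,
and $\lambda$ the uniform probability measure on $\TT$.
Let $\NN$ be the set of quotients $u/v$,
where $u$ and $v$ are bounded holomorphic functions on $\DD$
and $v(0)\ne0$.
These are the functions of bounded characteristic that are regular at $0$.
We identify them with their Taylor series.

The {\em Cauchy transform} of a finite complex Borel measure $\mu$ on $\TT$ is
	$$K_\mu(z):=\int_\TT \frac{z}{\xi-z}\,d\mu(\xi)
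	=\sum_{m\ge1} z^m\int_\TT \xi^{-m}\,d\mu(\xi).$$
Write $\|\mu\|$ for the total variation.
If $\mu$ is positive, then $\re K_\mu\ge-\|\mu\|/2$,
so $e^{-K_\mu}$ is bounded.
Hence $e^{K_\mu}\in\NN$ whenever $\mu$ is real.
Define
	$$\NC:=\{\,\varphi\, e^{K_\mu} \mid
	\varphi\in\NN,\ \mu \text{ a finite complex measure on } \TT\,\}.$$

\begin{rems}
\leavevmode
\begin{enumerate}
\item	Suppose $\varphi$ is holomorphic and nowhere zero on $\DD$,
	and a continuous branch of $\arg\varphi$ has bounded $L^1$ means.
	By the Herglotz--Riesz theorem,
	$\arg\varphi$ is the Poisson integral of a real measure $\rho$.
	Then $\varphi=\varphi(0)e^{2iK_\rho}$ lies in $\NC$.
\item	The class $\NC$ is strictly larger than $\NN$.
	It contains $\exp\left(i\frac{1+z}{1-z}\right)$,
	whose characteristic at radius $r$ is
	$\frac1\pi\log\frac{1+r}{1-r}$.
\end{enumerate}
\end{rems}

For $\varphi=\sum c_mz^m$, put
	$$H_n(\varphi):=\det(c_{j+l+1})_{0\le j,l<n}.$$
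We use two classical facts, for which see~\cite{pisotsalem}.
Kronecker's criterion says that $\varphi$ is rational
if $H_n(\varphi)=0$ for all large $n$.
Fatou's lemma says that a rational series in $\Z[[z]]$ is a quotient $F/G$
of coprime polynomials in $\Z[z]$ with $G(0)=1$.

Give $E_n:=\C[[z]]/(z^{2n})$ the hermitian norm
for which $1,z,\ldots,z^{2n-1}$ is an orthonormal basis.
If $u$ is holomorphic and $|u|\le1$ on $\DD$,
then multiplication by $u$ has norm at most $1$ on the Hardy space $H^2$,
and hence also on its quotient $E_n$.

\begin{lemma}
\label{sylvester}
Let $f,g\in\C[[z]]$ with $g(0)\ne0$.
The determinant of the $2n$ vectors $z^jg$, $z^jf$ $(0\le j<n)$ in $E_n$
is $\pm g(0)^{2n}H_n(f/g)$.
\end{lemma}

\begin{proof}
Multiplication by $g$ on $E_n$ has determinant $g(0)^{2n}$,
so we may take $g=1$.
The matrix is then block triangular.
One diagonal block is the identity,
and the other is the matrix defining $H_n(f)$ with its rows reversed.
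\end{proof}

\begin{theorem}[Cantor~\cite{cantor}]
\label{cantorthm}
If $\varphi\in\NN$, then $|H_n(\varphi)|^{1/n}\to0$.
\end{theorem}

\noindent
This known result is one of our ingredients, so we recall its short proof.

\begin{proof}
Write $\varphi=u/v$ with $|u|,|v|\le1$ and $v(0)\ne0$.
Given $\epsilon>0$, choose $m$ so that
the Taylor polynomials $p,q$ of $u,v$ of order $m$
are within $\epsilon$ of $u,v$ in $H^2$.
Then $qu-pv=(q-v)u-(p-u)v$ has norm at most $2\epsilon$.
In the determinant of Lemma~\ref{sylvester},
replace $z^ju$ by $z^j(qu-pv)/v(0)$ for $0\le j<n-m$.
This change is unipotent, so Hadamard's inequality gives
	$$|v(0)|^{2n}|H_n(\varphi)|\le(2\epsilon/|v(0)|)^{n-m}.$$
Take $n$-th roots, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Boyd's conjecture}

Let $\theta>1$ be a real algebraic integer
whose other conjugates lie in the closed unit disc.
It is a {\em Pisot number} if none of them is on $\TT$,
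and a {\em Salem number} otherwise.
Salem proved that the Pisot numbers form a closed set~\cite{salem44},
and that each of them is a limit of Salem numbers~\cite{salem45}.

\begin{conj}[Boyd~\cite{boyd}]
\label{boydconj}
Every limit of Salem numbers is a Pisot number or a Salem number.
\end{conj}

McKee and Smyth proved this for the Salem numbers
attached to graphs~\cite{graphs},
and they studied more general constructions by interlacing
in~\cite{interlacing}.
If the roots of two polynomials interlace on $\TT$,
then their quotient omits a half-plane on $\DD$.
This is what brings such families within reach of Theorem~\ref{cantorthm}.

We compare polynomials in a less rigid way.
For $P,Q\in\C[x]$ of the same degree $d$, define the {\em transport distance}
	$$\delta(P,Q):=\min\sum_{j=1}^d|\alpha_j-\beta_j|,$$
where the minimum is over all orderings
of the roots $\alpha_j$ of $P$ and $\beta_j$ of $Q$,
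listed with multiplicity.
Interlacing roots on $\TT$ contribute at most $2\pi$ to this sum.
In the other direction, a bound on $\delta(P,Q)$
allows an arc to contain arbitrarily many more roots of $P$ than of $Q$.

\section{Statement of the result}
\label{statement}

\begin{theorem}
\label{main}
If $\varphi\in\NC$, then $|H_n(\varphi)|^{1/n}\to0$.
\end{theorem}

\begin{cor}
\label{rational}
Let $k$ be a number field, and let $f,g\in\OO_k[[z]]$ with $g(0)\ne0$.
Suppose that $\sigma(f/g)\in\NC$ for every embedding
$\sigma:k\hookrightarrow\C$.
Then $f/g\in k(z)$.
In particular, every series in $\Z[[z]]\cap\NC$ is rational.
\end{cor}

\begin{proof}
By Lemma~\ref{sylvester}, $g(0)^{2n}H_n(f/g)$ lies in $\OO_k$.
By Theorem~\ref{main}, all its conjugates tend to $0$.
Hence it vanishes for large $n$, and Kronecker's criterion applies.
\end{proof}

\begin{rem}
Boundedness of the $L^1$ means of $\arg\varphi$
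cannot be relaxed to any rate of growth.
Indeed, let $\varphi=\prod_j(1-z^{n_j})$
with $n_{j+1}>j+n_1+\cdots+n_j$.
This series has arbitrarily long gaps and is not a polynomial,
so it is not rational.
On $|z|=r$ we have $|\arg\varphi|\le\frac\pi2\sum_j r^{n_j}$
and $\log^+|\varphi|\le\sum_j r^{n_j}$,
and the sum grows as slowly as we please if the $n_j$ are sparse enough.
\end{rem}

\begin{cor}
\label{limits}
For $m\ge1$, let $P_m\in\Z[x]$,
and let $Q_m$ be a product of cyclotomic polynomials
with $\deg Q_m=\deg P_m$.
Suppose that the leading coefficients of the $P_m$
and the distances $\delta(P_m,Q_m)$ are bounded.
Let $\theta_m$ be a root of $P_m$,
and suppose that $\theta_m\to\theta$ with $|\theta|>1$.
\begin{itemize}
\item[(1)]	The number $\theta$ is algebraic.
	If the $P_m$ are monic, it is an algebraic integer.
\item[(2)]	If each $\theta_m$ is a Salem number,
	and $P_m$ is its minimal polynomial
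	times a (possibly empty) product of cyclotomic polynomials,
	then $\theta$ is a Pisot number or a Salem number.
\end{itemize}
\end{cor}

\begin{proof}
Let $B$ bound the distances.
Fix $m$ for the moment.
Let $a$ be the leading coefficient of $P_m$,
and order the roots so that $\sum|\alpha_j-\beta_j|\le B$.
Then
	$$\varphi_m(z):=a\prod_j\frac{1-\alpha_jz}{1-\beta_jz}$$
lies in $\Z[[z]]$.
Put $\alpha^\ast=1/\bar\alpha$ if $|\alpha|>1$,
and $\alpha^\ast=\alpha$ otherwise.
Since $|\beta_j|=1$,
we have $|\alpha_j^\ast-\beta_j|\le|\alpha_j-\beta_j|$.
Now
	$$\varphi_m=u_m\prod_j\frac{1-\alpha_j^\ast z}{1-\beta_jz},
	\qquad\text{where}\quad
	u_m:=a\prod_{|\alpha_j|>1}\frac{1-\alpha_jz}{1-\alpha_j^\ast z}.$$
The function $u_m$ is holomorphic on the closed disc,
and its modulus on $\TT$ is
$|a|\prod_{|\alpha_j|>1}|\alpha_j|\le|a|e^B$.

The set of all $K_\mu$ with $\|\mu\|\le1$
is convex and stable under scalars of modulus $1$.
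It is compact for locally uniform convergence,
by weak-$\ast$ compactness of the unit ball of measures.
It contains $z/(1-wz)$ for $|w|\le1$:
take $\mu$ to be $\xi$ times the harmonic measure of the point $\bar w$.
Integrating along a segment, we have
	$$\log\frac{1-\alpha_j^\ast z}{1-\beta_jz}
	=-\int_{\beta_j}^{\alpha_j^\ast}\frac{z}{1-wz}\,dw.$$
Summing over $j$ gives $\varphi_m=u_me^{K_{\mu_m}}$ with $\|\mu_m\|\le B$.

Pass to a subsequence along which $a$ is constant,
and $u_m\to u$ and $K_{\mu_m}\to K_\mu$ locally uniformly.
The limit $\varphi=ue^{K_\mu}$ lies in $\Z[[z]]\cap\NC$,
and $\varphi(0)=a\ne0$.
By Corollary~\ref{rational} and Fatou's lemma,
$\varphi=F/G$ with $F,G\in\Z[z]$ coprime, $G(0)=1$, and $F(0)=a$.
Since $u_m(1/\theta_m)=0$ for large $m$, we get $F(1/\theta)=0$.
This proves~(1).

In case~(2), the only zero of $u_m$ in $\DD$ is $1/\theta_m$.
By Hurwitz's theorem, the only zero of $F$ in $\DD$ is $1/\theta$.
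So the other conjugates of $\theta$ lie in the closed unit disc.
\end{proof}

\begin{rem}
Two things separate Corollary~\ref{limits} from Conjecture~\ref{boydconj}.
We assume a bound on the transport distance,
and we do not exclude the limit $\theta=1$.
\end{rem}

Our last corollary concerns the series of sawtooth functions
introduced by Davenport~\cite{davenport}.
Put $s(x)=x-\lfloor x\rfloor-\frac12$.
Expanding each term in its Fourier series gives formally
	$$\sum_{n\ge1}e_ns(nx)=-\frac1\pi\sum_{m\ge1}b_m\sin2\pi mx,
	\qquad b_m:=\frac1m\sum_{n\mid m}ne_n.$$
The following is an analogue of Helson's theorem~\cite{helson}
on measures with integer Fourier coefficients.

\begin{cor}
\label{davenportcor}
If the $e_n$ are integers and the series on the right
is the Fourier series of a finite measure,
then $e_n=0$ for all but finitely many $n$.
\end{cor}

\begin{proof}
The hypothesis makes $\sum b_mz^m$ a Cauchy transform.
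Its exponential is $\prod(1-z^n)^{-e_n}\in\Z[[z]]$,
which is therefore a quotient $F/G$ of coprime integer polynomials
with $F(0)=G(0)=1$.
Neither $F$ nor $G$ vanishes in $\DD$,
so by Kronecker's theorem all their roots are roots of unity.
Thus $F/G$ is a finite product of factors $(1-z^n)^{\pm1}$.
The exponents in such a product expansion are unique.
\end{proof}

\section{Properties of Cauchy transforms}
\label{cauchy}

In this section and the next, $\mu$ is a finite complex measure on $\TT$,
$B=\|\mu\|$, and $\psi=K_\mu$.
The letter $C$ denotes absolute constants, not always the same.
The aim of this section is to find a contour close to $\TT$,
inside which $\psi$ varies slowly on the scale $1/n$.

We use the coordinates $z=e^{ix-y}$,
with $x\in\R/2\pi\Z$ and $y\ge0$,
and we write $\dist$ for the distance on $\R/2\pi\Z$.
Regarding $|\mu|$ as a measure on $\R/2\pi\Z$, put
	$$\Psi(x+iy):=\psi(e^{ix-y}),\qquad
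	M(x,y):=\int\frac{d|\mu|(t)}{y^2+\dist(x,t)^2}\qquad(y>0).$$
Since
	$$\frac{|e^{it}-z|^2}{|z|}=2\cosh y-2\cos(x-t)
	\ge\frac{y^2+\dist(x,t)^2}{3},$$
we have
\begin{equation}
\label{derivative}
	|\Psi'(x+iy)|=|z\psi'(z)|\le3M(x,y).
\end{equation}

\begin{lemma}
\label{area}
For every $\tau>0$, the set $\{M>\tau\}$ has area at most $CB/\tau$
with respect to $dx\,dy$.
Consequently
	$$\iint\min(M,n)^2\,dx\,dy\le CBn.$$
\end{lemma}

\begin{proof}
Let $I(x,r)$ be the closed ball of radius $r$ about $x$ in $\R/2\pi\Z$.
Splitting the integral dyadically gives
	$$M(x,y)\le4\sum_{l\ge0}\frac{|\mu|(I(x,2^ly))}{(2^ly)^2}.$$
Since $\sum_l2^{-l/2}<4$, the inequality $M(x,y)>\tau$ implies that
for some $l\ge0$ the radius $r=2^ly$ satisfies
\begin{equation}
\label{heavy}
	|\mu|(I(x,r))>2^{-l/2}\tau r^2/16.
\end{equation}

Fix $l$.
The balls satisfying~(\ref{heavy}) have bounded radii.
The Vitali covering lemma provides disjoint balls $I(x_j,r_j)$ among them
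such that each $I(x,r)$ satisfying~(\ref{heavy})
meets some $I(x_j,r_j)$ with $r\le2r_j$.
In that case $\dist(x,x_j)\le3r_j$ and $y\le2^{1-l}r_j$.
The points $(x,y)$ belonging to this $l$ therefore occupy an area of at most
	$$12\cdot2^{-l}\sum_jr_j^2\le192\cdot2^{-l/2}B/\tau.$$
Summing over $l$ proves the first assertion.
The integral in the second equals
$\int_0^n2\tau\operatorname{area}\{M>\tau\}\,d\tau$.
\end{proof}

\begin{lemma}
\label{contour}
For every integer $n\ge\max(1,B)$ there is a $1$-Lipschitz function
$h:\R/2\pi\Z\to[1/n,1]$ such that
\begin{itemize}
\item[(1)]	$M(x,y)\le n$ whenever $y\ge h(x)$, and
\item[(2)]	$\int h(x)\,dx\le C(1+B)/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(x)$ be the supremum of $1/n$
and of the numbers $y'-\dist(x,x')$, taken over all $(x',y')$
with $M(x',y')>n$.
Such points satisfy $y'^2<B/n\le1$.
So $h$ takes values in $[1/n,1]$, and it is $1$-Lipschitz.
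The set $\{M>n\}$ is open, so each of its points satisfies $y<h(x)$.
This is~(1).

Suppose $1/n\le y<h(x)$.
Then $y+\dist(x,x')<y'$ for some $(x',y')$ with $M(x',y')>n$.
For all $t$ we have
	$$y^2+\dist(x,t)^2\le\bigl(y'+\dist(x',t)\bigr)^2
	\le2\bigl(y'^2+\dist(x',t)^2\bigr),$$
so $M(x,y)>n/2$.
Now~(2) follows from Lemma~\ref{area}.
\end{proof}

\begin{rem}
On the real line, level curves of the function $M$ appear
in Biane's description of free convolution with a semicircle
law~\cite{biane}.
\end{rem}

\section{Potential-theoretic lemmas}

We will estimate a determinant by viewing it as an integral
over $n$ repelling charges,
as in Johansson's treatment of the strong Szeg\H{o}
theorem~\cite{johansson}.
The first lemma is a standard energy inequality.
Its proof spreads each charge over a small circle,
as is done for instance in~\cite{frl}.

\begin{lemma}
\label{energy}
Let $V$ be a real $L$-Lipschitz function on the closed unit disc.
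Let $\epsilon>0$, and suppose $|z_j|\le1-\epsilon$ for $1\le j\le n$.
Then
\begin{multline*}
	\sum_{j\ne l}\log|z_j-z_l|+\sum_jV(z_j)\\
	\le n\log\frac1\epsilon+n\epsilon L+n\int_\TT V\,d\lambda
	+\frac1{4\pi}\iint_\DD|\nabla V|^2.
\end{multline*}
\end{lemma}

\begin{proof}
Extend $V$ to $\C$ by $V(z)=V(1/\bar z)$.
This doubles its Dirichlet integral.
Let $\nu$ be the sum of the uniform probability measures
on the circles $|z-z_j|=\epsilon$, and put $\sigma=\nu-n\lambda$.
The logarithmic potential of $\sigma$ is
	$$U(z)=\sum_j\log\max(|z-z_j|,\epsilon)-n\log^+|z|,$$
and $\Delta U=2\pi\sigma$.
Both $U$ and $V$ are bounded and Lipschitz,
with gradients $O(|z|^{-2})$ at infinity.
Integrating by parts and completing the square, we get
\begin{align*}
	\int(U+V)\,d\sigma
	&=-\frac1{2\pi}\iint_\C\bigl(|\nabla U|^2+\nabla U\cdot\nabla V\bigr)\\
	&\le\frac1{8\pi}\iint_\C|\nabla V|^2
	=\frac1{4\pi}\iint_\DD|\nabla V|^2.
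\end{align*}
The potential of $\lambda$ vanishes on the closed disc,
which carries both $\nu$ and $\lambda$.
Together with the mean value inequality, this gives
	$$\int U\,d\sigma=\iint\log|z-w|\,d\nu(z)\,d\nu(w)
	\ge\sum_{j\ne l}\log|z_j-z_l|+n\log\epsilon.$$
Finally,
$\int V\,d\sigma\ge\sum_jV(z_j)-n\epsilon L-n\int V\,d\lambda$.
\end{proof}

Now let $n\ge\max(1,B)$, let $h$ be as in Lemma~\ref{contour},
and let $\gamma$ be the closed curve $z=e^{ix-h(x)}$.

\begin{lemma}
\label{vandermonde}
For all $z_1,\ldots,z_n$ on $\gamma$,
	$$\prod_{j<l}|z_j-z_l|\;\prod_j\frac{|e^{\psi(z_j)}|}{|z_j|^{2n}}
	\le n^{n/2}e^{C(1+B)n}.$$
\end{lemma}

\begin{proof}
Define a function on the closed disc by
	$$V(e^{ix-y}):=2\re\Psi\bigl(x+i\max(y,h(x))\bigr)
	+4n\max(0,2h(x)-y),$$
with $V(0)=0$.
On $\gamma$ it equals $2\re\psi-4n\log|z|$.
So the quantity to be bounded is the exponential of half
of the left side of Lemma~\ref{energy}.
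We may take $\epsilon=1/(2n)$ there, since $|z|\le e^{-1/n}$ on $\gamma$.
It remains to prove that
\begin{equation}
\label{three}
	L\le Cn,\qquad
	\iint_\DD|\nabla V|^2\le C(1+B)n,\qquad
	\int_\TT V\,d\lambda\le C(1+B).
\end{equation}

By~(\ref{derivative}) and part~(1) of Lemma~\ref{contour},
$|\Psi'|\le3\min(M,n)$ wherever $y\ge h(x)$.
Hence the gradient of $V$ in the coordinates $(x,y)$
is at most $Cn$ almost everywhere on $\{y\le2h(x)\}$,
and at most $6\min(M,n)$ on $\{y>2h(x)\}$.
On $\{y\le2\}$, passing to the coordinate $z$
multiplies gradients by at most $e^2$.
On $\{y\ge2\}$ we have $V=2\re\psi$
and $|\psi'|\le B/(1-e^{-2})^2\le2n$.
This gives the first bound in~(\ref{three}).

The Dirichlet integral is conformally invariant, so it is at most
	$$Cn^2\int h\,dx+36\iint\min(M,n)^2\,dx\,dy.$$
Lemmas~\ref{area} and~\ref{contour} give the second bound.

For the third, put $\eta(x)=\Psi(x+ih(x))$.
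This is a periodic Lipschitz function with $|\eta'|\le Cn$.
Since $\psi(0)=0$, Cauchy's theorem gives $\int_\gamma\psi\,dz/z=0$,
that is, $\int\eta\,(1+ih')\,dx=0$.
Therefore
	$$\Bigl|\int\eta\,dx\Bigr|=\Bigl|\int\eta h'\,dx\Bigr|
	=\Bigl|\int\eta'h\,dx\Bigr|\le Cn\int h\,dx\le C(1+B).$$
On $\TT$ we have $V=2\re\eta+8nh$, and the third bound follows.
\end{proof}

\begin{lemma}
\label{wedge}
In $\bigwedge^nE_n$ we have
	$$\bigl\|e^\psi\wedge ze^\psi\wedge\cdots\wedge z^{n-1}e^\psi\bigr\|
	\le e^{C(1+B)n}.$$
\end{lemma}

\begin{proof}
The coordinates of this vector are indexed by the integers
$0\le m_1<\cdots<m_n<2n$.
The coefficient of $z^m$ in $z^je^\psi$ is
$\int_\gamma z^{j-m}e^{\psi}\,dz/(2\pi iz)$.
By multilinearity (Andr\'eief's identity),
the coordinate indexed by $m_1,\ldots,m_n$ is
	$$\frac1{n!}\int_{\gamma^n}
	\det\bigl(z_l^{\,j-1}\bigr)_{j,l}\,
	\det\bigl(z_l^{-m_j}\bigr)_{j,l}\,
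	\prod_{l=1}^n\frac{e^{\psi(z_l)}\,dz_l}{2\pi iz_l}.$$
The first determinant is a Vandermonde determinant.
By Hadamard's inequality,
the second has modulus at most $n^{n/2}\prod_l|z_l|^{-2n}$.
Also $|dz/z|\le\sqrt2\,dx$ on $\gamma$.
By Lemma~\ref{vandermonde}, the coordinate has modulus at most
	$$2^{n/2}\,\frac{n^n}{n!}\,e^{C(1+B)n}.$$
To finish, note that $n^n/n!\le e^n$
and that there are at most $4^n$ coordinates.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We place $\varphi$ in a holomorphic family
whose members with real parameter lie in $\NN$.
Theorem~\ref{cantorthm} handles those members,
and Lemma~\ref{wedge} lets us carry the conclusion off the real axis.
Normalizations and estimates needed later are \fbox{boxed}.

Write $\varphi=(u/v)e^{K_{\mu_1}+iK_{\mu_2}}$
with $u/v\in\NN$ and with $\mu_1,\mu_2$ real.
Since $e^{K_{\mu_1}}\in\NN$, we can absorb this factor into $u/v$.
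Thus we may assume that
\fbox{$\varphi=(u/v)e^{iK_\mu}$ with $\mu$ real}.
Dividing $u$ and $v$ by a common constant,
we may also assume that \fbox{$|u|,|v|\le1$ and $v(0)\ne0$}.

For $s\in\C$, put
	$$\varphi_s:=(u/v)e^{sK_\mu},\qquad
	w_n(s):=\frac1n\log|H_n(\varphi_s)|.$$
Since $K_\mu(0)=0$,
each Taylor coefficient of $\varphi_s$ is a polynomial in $s$.
Hence $w_n$ is subharmonic on $\C$, or identically $-\infty$.
We have to show that $w_n(i)\to-\infty$.

If $s$ is real, then $s\mu$ is a real measure, so $\varphi_s\in\NN$.
By Theorem~\ref{cantorthm},
\fbox{$w_n(s)\to-\infty$ for each $s\in\R$}.

Next let $|s|\le2$ and $n\ge\max(1,2\|\mu\|)$,
and put $\psi=sK_\mu=K_{s\mu}$.
By Lemma~\ref{sylvester}, the number $\pm v(0)^{2n}H_n(\varphi_s)$
is the determinant of the vectors $z^jv$ and $z^jue^\psi$ $(0\le j<n)$.
Laplace expansion and the Cauchy--Schwarz inequality bound it by
	$$\Bigl\|\bigwedge_{j<n}z^jv\Bigr\|\cdot
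	\Bigl\|\bigwedge_{j<n}z^jue^\psi\Bigr\|.$$
Multiplication by $u$ or by $v$ has norm at most $1$ on $E_n$,
and so also on $\bigwedge^nE_n$.
The first factor is therefore at most $1$,
and the second is at most the norm estimated in Lemma~\ref{wedge}.
Thus \fbox{$w_n(s)\le A$ for $|s|\le2$ and all large $n$}, where
	$$A:=C(1+2\|\mu\|)-2\log|v(0)|.$$

Let $\Omega$ be the half-disc $\{\,|s|<2,\ \im s>0\,\}$,
and let $\omega$ be the harmonic measure on $\partial\Omega$
for the point $i$.
The segment $[-2,2]$ has positive $\omega$-measure.
For large $n$ the function $A-w_n$ is nonnegative on $\overline\Omega$,
and subharmonicity of $w_n$ gives
	$$A-w_n(i)\ge\int_{\partial\Omega}(A-w_n)\,d\omega
	\ge\int_{[-2,2]}(A-w_n)\,d\omega.$$
The last integrand is nonnegative and tends to $+\infty$ at every point.
So the integral tends to $+\infty$.
Hence $w_n(i)\to-\infty$, which is the assertion of Theorem~\ref{main}.
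\qed

\end{document}
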